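\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}[defin]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem*{theorem-no-number}{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corintro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bPhi}{\bar{\Phi}}
\newcommand{\Geod}{\textup{Geod}}
\newcommand{\Lip}{\textup{Lip}}
\newcommand{\Str}{\textup{Str}}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\Isom}{\textup{Isom}}
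\newcommand{\CAT}{\textup{CAT}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\htop}{h_{\textup{top}}}
\newcommand{\hcrit}{h_{\textup{crit}}}
\newcommand{\hstr}{h_{\textup{str}}}
\newcommand{\herg}{h_{\textup{erg}}}
\newcommand{\lims}{\varlimsup}

\title[The Otal--Peign\'e theorem for groups with a contracting element]{The Otal--Peign\'e theorem for groups with a contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical exponent of a non-elementary discrete group of isometries of a proper, line-convex, Gromov-hyperbolic space equals the topological entropy of the quotient geodesic flow, with no assumption on torsion or growth. Hyperbolicity can be replaced by the existence of one contracting element. Without line-convexity we give a sharp bound for the difference of the two quantities. When the exponent is finite, we show that a measure of maximal entropy exists exactly when the orbits have purely exponential growth, and that the ergodic ones are unique up to parallelism.
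\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a discrete group of isometries of a proper metric space $(\X,\sfd)$ and let $x\in\X$. The critical exponent of $\Gamma$ is
\[
\hcrit(\X;\Gamma):=\lims_{t\to+\infty}\frac1t\log N(t),\qquad N(t):=\#\{g\in\Gamma:\sfd(x,gx)\le t\}.
\]
For closed manifolds of non-positive curvature, Manning \cite{Man79} identified this number with the topological entropy of the geodesic flow, and Knieper \cite{Kni98} proved that in rank one there is only one measure of maximal entropy. Ricks \cite{Ric21} extended both results to compact, geodesically complete, locally $\CAT(0)$ spaces. For non-compact quotients the model statement is the following (\cite{OP04}, see also \cite{PPS15}).

\begin{theorem-no-number}[Otal--Peign\'e]
Let $M$ be a complete manifold with pinched negative curvature, bounded derivatives of the curvature and non-elementary fundamental group $\Gamma$. The topological entropy of its geodesic flow is the critical exponent of $\Gamma$. A measure of maximal entropy exists if and only if the Bowen--Margulis measure is finite, and it is then unique.
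\end{theorem-no-number}

For a metric space one considers the space $\Geod(\X)$ of geodesic lines $\gamma\colon\R\to\X$, with the flow $\Phi_t\gamma=\gamma(\cdot+t)$, and the induced flow $\bPhi_t$ on $\Gamma\backslash\Geod(\X)$. We write $\htop(\X;\Gamma)$ for the topological entropy of $\bPhi_1$. The space $\X$ is \emph{line-convex} if $t\mapsto\sfd(\gamma(t),\gamma'(t))$ is convex for all lines $\gamma,\gamma'$. Cavallucci \cite{Cav24} proved that $\htop=\hcrit$ when $\X$ is proper, geodesic, line-convex and Gromov-hyperbolic, and $\Gamma$ is non-elementary, virtually torsion-free and of finite ergodic entropy $\herg(\X;\Gamma)$. The last condition is stronger than $\hcrit<+\infty$, see Example \ref{ex:erg}.

We remove the assumptions on torsion and on $\herg$, and we ask for hyperbolic behaviour in one direction only. We say that $\Gamma$ has \emph{rank one} if it contains a contracting element (Section \ref{subsec:contracting}) and is not virtually cyclic. All non-elementary discrete groups of isometries of proper, geodesic, Gromov-hyperbolic spaces have rank one. So do the discrete, non virtually cyclic groups of isometries of a proper $\CAT(0)$ space that contain a rank one isometry, by \cite{BF09}.

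\begin{theorem}\label{thm:A}
Let $\X$ be a proper, geodesic, line-convex metric space and let $\Gamma<\Isom(\X)$ be discrete and of rank one. Then
\[
\htop(\X;\Gamma)=\hcrit(\X;\Gamma)\in(0,+\infty].
\]
In particular this holds for every non-elementary discrete $\Gamma$ if $\X$ is also Gromov-hyperbolic.
\end{theorem}

Some assumption on $\Gamma$ is needed: a cyclic parabolic group of $\mathbb H^2$ has exponent $\frac12$, while its flow has no invariant probability measure. An example in \cite{Cav24} shows that line-convexity cannot be dropped either. We can however measure the failure of the equality. Call two lines \emph{parallel} if $\sup_t\sfd(\gamma(t),\gamma'(t))<+\infty$. The \emph{strip entropy} $\hstr(\X)$, defined in Section \ref{subsec:strips}, is the entropy carried by families of parallel lines. It depends only on $\X$ and vanishes for line-convex spaces. We say that $\X$ is \emph{line-stable} if for every $r$ there is $r'$ such that two lines that are $r$-close at two times are $r'$-close at all intermediate times. Both line-convex and Gromov-hyperbolic spaces are line-stable.

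\begin{theorem}\label{thm:B}
Let $\X$ be a proper, geodesic metric space and let $\Gamma<\Isom(\X)$ be discrete.
\begin{itemize}
\item[(i)] If $\Gamma$ has rank one then $\htop(\X;\Gamma)\ge\hcrit(\X;\Gamma)>0$.
\item[(ii)] If $\X$ is line-stable then $\htop(\X;\Gamma)\le\hcrit(\X;\Gamma)+\hstr(\X)$.
\end{itemize}
\end{theorem}

Thus $\hcrit\le\htop\le\hcrit+\hstr$ for every non-elementary discrete group of isometries of a proper, geodesic, Gromov-hyperbolic space. Both bounds can be attained, the upper one with $\hstr>0$ (Example \ref{ex:sharp}). Part (i) answers the question of \cite{Cav24} on groups with arbitrary torsion.

We turn to the second half of the Otal--Peign\'e theorem. Uniqueness fails on the product of $\mathbb H^2$ with a compact space, as observed in \cite{Cav24}. We show that parallel lines are the only cause of this failure. Two flow-invariant probability measures on $\Gamma\backslash\Geod(\X)$ are \emph{$D$-parallel} if they are the marginals of a flow-invariant probability measure on
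\[
\Gamma\backslash\{(\gamma,\gamma'):\sfd(\gamma(t),\gamma'(t))\le D\text{ for all }t\in\R\}.
\]
They are \emph{parallel} if this holds for some $D$. A line $\gamma$ is \emph{isolated} if the only lines parallel to it are the $\Phi_s\gamma$, $s\in\R$.

\begin{theorem}\label{thm:C}
Let $\X$ be proper, geodesic and line-stable with $\hstr(\X)=0$, for instance line-convex. Let $\Gamma<\Isom(\X)$ be discrete and of rank one, with $h:=\hcrit(\X;\Gamma)<+\infty$.
\begin{itemize}
\item[(i)] The following are equivalent:
\begin{itemize}
\item[(a)] there is a measure of maximal entropy;
\item[(b)] there is $C\ge1$ such that $C^{-1}e^{ht}\le N(t)\le Ce^{ht}$ for all $t\ge0$;
\item[(c)] $\lims_{s\downarrow h}(s-h)\sum_{g\in\Gamma}e^{-s\,\sfd(x,gx)}>0$.
\end{itemize}
\item[(ii)] Let $\mu$ be an ergodic measure of maximal entropy. An ergodic probability measure has maximal entropy if and only if it is parallel to $\mu$.
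\item[(iii)] There is at most one measure of maximal entropy if every line is isolated, or if $\X$ is line-convex and some element of $\Gamma$ translates an isolated line.
\end{itemize}
\end{theorem}

For $\CAT(-1)$ spaces we obtain the original statement.

\begin{corintro}\label{cor:D}
Let $\X$ be a proper $\CAT(-1)$ space and let $\Gamma<\Isom(\X)$ be discrete and non-elementary. Then $\htop=\hcrit$. If this number is finite, a measure of maximal entropy exists if and only if $\Gamma$ has a finite Bowen--Margulis measure. In this case it is unique, and it is the normalized Bowen--Margulis measure.
\end{corintro}

Besides \cite{Cav24}, the closest results are the following. Dilsavor and Thompson \cite{DT23} proved that a finite Bowen--Margulis measure is the unique measure of maximal entropy when $\X$ is a geodesically complete $\CAT(-1)$ space and the limit set has finite upper box dimension. Climenhaga, Thompson and Wang \cite{CTW26} proved a variational principle that applies to torsion-free groups acting on geodesically complete $\CAT(-1)$ spaces, and obtained existence and uniqueness under strong positive recurrence. Both papers also treat potentials, which we do not. Liu and Liu \cite{LL26} proved both halves of the theorem for complete manifolds of non-positive curvature with a closed rank one geodesic and a non-elementary fundamental group of finite exponent. Theorems \ref{thm:A} and \ref{thm:C} apply to these manifolds, with the existence criterion expressed through orbit growth. They also cover singular spaces, groups with torsion, and the case in which every line lies in a flat strip. The link between condition (b) and the finiteness of the Bowen--Margulis measure in $\CAT(-1)$ spaces is due to Roblin \cite{Rob03}.

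The proofs of the three theorems count group elements, and use neither a boundary nor unstable partitions. We borrow the concatenation of orbit segments from Yang \cite{Yan19}, and the passage from coverings to entropy from Katok \cite{Kat80}. The strip entropy is a version of Bowen's local entropy \cite{Bow72}, which was applied to minimal geodesics of closed manifolds in \cite{GKOS14}. The key estimate, Proposition \ref{prop:uniform}, is of the kind used in Bowen's uniqueness proof \cite{Bow74} and in \cite{CTW26}, but it needs no compactness, expansivity or entropy gap.

We leave open the exact value of $\htop$ when $\hstr>0$, and the case of groups without contracting elements.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:concat} contains the consequences of the rank one assumption. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:AB} and Theorem \ref{thm:C} in Section \ref{sec:C}. The last section contains the proof of Corollary \ref{cor:D} and two examples.

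\section{Preliminaries}\label{sec:prelim}

From now on $\X$ is a proper, geodesic metric space, $x\in\X$, and $\Gamma<\Isom(\X)$ is discrete, so that $N(t)$ is finite for every $t$. We set $|g|:=\sfd(x,gx)$ and $h:=\hcrit(\X;\Gamma)$. We often use the following fact: if $\sfd(z,\Gamma x)\le D$, then at most $N(r+2D)$ elements of $\Gamma$ send $z$ into a given set of diameter $r$.

\subsection{The geodesic flow and its entropy}
Let $\Lip(\X)$ be the space of $1$-Lipschitz maps $\R\to\X$. We put
\[
\bd(\gamma,\gamma'):=\sup_{s\in\R}e^{-|s|}\sfd(\gamma(s),\gamma'(s)),\qquad
\bd^t(\gamma,\gamma'):=\sup_{s\in[0,t]}\bd(\Phi_s\gamma,\Phi_s\gamma').
\]
These metrics induce uniform convergence on compact sets, and they are proper by the Arzel\`a--Ascoli theorem. The subset $\Geod(\X)$ is closed. The group $\Gamma$ acts discretely and isometrically, and commutes with $\Phi_t$. Hence $\Gamma\backslash\Lip(\X)$ and its closed subset
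\[
\Y:=\Gamma\backslash\Geod(\X)
\]
are proper for the quotient metric, and the projection $\gamma\mapsto[\gamma]$ is open and $1$-Lipschitz. For $g\in\Gamma$, $A\subseteq\Gamma$ and $t,R\ge0$ we define
\begin{align*}
\Geod(g,t,R)&:=\{\gamma\in\Geod(\X):\sfd(\gamma(0),x)\le R,\ \sfd(\gamma(t),gx)\le R\},\\
E(A,t,R)&:=\{[\gamma]:\gamma\in\Geod(g,t,R)\text{ for some }g\in A\},\\
\Y_R&:=\{[\gamma]\in\Y:\sfd(\gamma(0),\Gamma x)\le R\}.
\end{align*}
The compact sets $\Y_R$ exhaust $\Y$. If $\Geod(g,t,R)\ne\emptyset$ then $\big||g|-t\big|\le2R$, so
\begin{equation}\label{eq:return}
\Y_R\cap\bPhi_{-t}\Y_R=E(\{g:|g|\le t+2R\},t,R).
\end{equation}

As in \cite{Cav24}, $\htop(\X;\Gamma)$ is the supremum of the entropies $h_\nu(\bPhi_1)$ of the $\bPhi_1$-ergodic probability measures $\nu$ on $\Y$. It agrees with the metric definition of \cite{HK95}. A \emph{measure of maximal entropy} is a flow-invariant probability measure $\mu$ with $h_\mu(\bPhi_1)=\htop(\X;\Gamma)$. Unless a map is specified, ergodicity refers to the flow. We use the ergodic and Shannon--McMillan--Breiman theorems, Kac's formula, Abramov's formulas for flows and induced maps, the variational principle on compact spaces, and the fact that the entropy of a measure is the average of the entropies of its ergodic components (see \cite{Pet83,Wal82}).

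\subsection{Strips}\label{subsec:strips}
For a line $\gamma$ and $D\ge0$ consider the compact set
\[
\Str(\gamma,D):=\{\gamma'\in\Geod(\X):\sfd(\gamma(t),\gamma'(t))\le D\text{ for all }t\in\R\}.
\]
Let $\Cov_t(V,\varepsilon)$ be the least number of open $\bd^t$-balls of radius $\varepsilon$ that cover $V\subseteq\Geod(\X)$. The \emph{strip entropy} is
\[
\hstr(\X):=\sup_{\gamma,D}\ \sup_{\varepsilon>0}\ \lims_{t\to+\infty}\frac1t\log\Cov_t(\Str(\gamma,D),\varepsilon).
\]

\begin{lemma}\label{lem:strips}
If $\X$ is line-convex or Gromov-hyperbolic then it is line-stable. If $\X$ is line-convex then the distance between parallel lines is constant in time, and $\hstr(\X)=0$. Also $\hstr(\X)=0$ if each line has finitely many parallels up to time shift.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'$ be $r$-close at times $0$ and $t$, and let $s\in[0,t]$. In the line-convex case they are $r$-close at time $s$. In the $\delta$-hyperbolic case the four-point condition for $\gamma(s),\gamma'(s),\gamma(0),\gamma(t)$ gives $\sfd(\gamma(s),\gamma'(s))+t\le t+r+2\delta$.

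A bounded convex function on $\R$ is constant. So in the line-convex case $\bd^t=\bd$ on each strip, and the covering numbers are bounded in $t$. In the last case a strip lies in a finite union of compact orbit segments, and $\bd^t=\bd$ on each of them.
\end{proof}

\subsection{Contracting elements}\label{subsec:contracting}
A \emph{projection} of a point $y$ to a closed set $A\subseteq\X$ is a point of $A$ nearest to $y$. The set $A$ is \emph{$C$-contracting} if, whenever $y,z\in\X$ have projections $p,q$ with $\sfd(p,q)>C$, every geodesic from $y$ to $z$ passes within distance $C$ of both $p$ and $q$. Up to the value of $C$, this is equivalent to the usual requirement that balls disjoint from $A$ have uniformly bounded projections, see \cite[\S2]{ACT15}. An element $a\in\Gamma$ is \emph{contracting} if $n\mapsto a^nx$ is a quasi-isometric embedding with contracting image.

Let $\Gamma$ have rank one. By \cite[\S2]{Yan19} it contains three contracting elements $a_1,a_2,a_3$ that are independent: for every $r$, the $r$-neighbourhoods of the sets $A_j:=\langle a_j\rangle x$ have pairwise bounded intersections. Let $C$ be a common contraction constant.

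\begin{lemma}\label{lem:three}
There is $B$ with the following property. For every $y\in\X$ there is at most one $j$ such that some projection of $y$ to $A_j$ is at distance more than $B$ from $x$.
\end{lemma}

\begin{proof}
First let $z$ be a point of a geodesic $[y,y']$ whose endpoints are $C$-close to $A_j$, and let $q$ be a projection of $z$ to $A_j$. The subsegment $[y,z]$ contains a point $2C$-close to $q$: this is $y$ if a projection of $y$ is $C$-close to $q$, and otherwise it is given by contraction. The same holds for $[z,y']$. Hence $\sfd(z,q)\le4C$.

Now suppose that $y$ has projections $q_i\in A_i$ and $q_j\in A_j$, with $i\ne j$, both farther than $B\ge C$ from $x$. A geodesic $[x,y]$ passes $C$-close to both, say first to $q_i$, at a point $z$. By the previous paragraph $z$ is $4C$-close to $A_i$ and to $A_j$, while $\sfd(x,z)>B-C$. This is impossible for large $B$.
\end{proof}

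\section{Concatenation of orbit segments}\label{sec:concat}

In this section $\Gamma$ has rank one. The next statement is a form of Yang's extension lemma \cite{Yan19}. We prove the version we need.

\begin{prop}\label{prop:concat}
There are $\rho>0$, a set $F\subseteq\Gamma$ of three elements of norm at most $\rho$, and a map $f\colon\Gamma\times\Gamma\to F$ with the following property. Call $g$ \emph{long} if $|g|\ge6\rho$. Given long elements $g_1,\dots,g_k$, put $w_0:=\mathrm{id}$ and
\[
w_i:=[g_1,\dots,g_i]:=g_1f(g_1,g_2)g_2\cdots f(g_{i-1},g_i)g_i.
\]
Then for every geodesic $\sigma$ from $x$ to $w_kx$ there are times $0=t_0<\dots<t_k=|w_k|$ with
\[
\sfd(\sigma(t_i),w_ix)\le\rho,\qquad \big|t_i-t_{i-1}-|g_i|\big|\le3\rho .
\]
\end{prop}

\begin{proof}
Fix $n$ such that $|a_j^n|>2B+5C$ for all $j$. Let $F:=\{a_1^n,a_2^n,a_3^n\}$ and $\rho:=B+3C+\max_j|a_j^n|$. Given $g,g'$, Lemma \ref{lem:three} provides $j$ such that all projections of $g^{-1}x$ and $g'x$ to $A_j$ are $B$-close to $x$. Set $f(g,g'):=a_j^n$.

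Let $u_i:=w_ix$ and $v_0:=x$. For $1\le i<k$ let $v_i:=w_if(g_i,g_{i+1})x$, and let $S_i:=w_iA_j$, where $j$ is the index chosen for $(g_i,g_{i+1})$. Then $u_i,v_i\in S_i$, $\sfd(u_i,v_i)>2B+5C$ and $\sfd(v_{i-1},u_i)=|g_i|$. The projections of $v_{i-1}$ to $S_i$ are $B$-close to $u_i$, and those of $u_{i+1}$ are $B$-close to $v_i$.

We claim that the projections of $x$ to $S_i$ are $(B+2C)$-close to $u_i$. This is clear for $i=1$. Assume it for $i-1$. Then the projections of $x$ and $u_i$ to $S_{i-1}$ are more than $C$ apart, so a geodesic $[x,u_i]$ contains a point $z$ with $\sfd(z,v_{i-1})\le B+C$. Let $p,q,q'$ be projections of $x,z,v_{i-1}$ to $S_i$.
\begin{itemize}
\item If $\sfd(q,q')>C$, a geodesic $[v_{i-1},z]$ passes $C$-close to $q'$. This gives $|g_i|\le2B+2C$, which is false. So $\sfd(q,u_i)\le B+C$.
\item If $\sfd(p,q)>C$, the subsegment $[x,z]$ passes within $B+2C$ of $u_i$. Then $\sfd(z,u_i)\le B+2C$ and $|g_i|\le2B+3C$, which is false.
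\end{itemize}
The claim follows. By symmetry the projections of $u_k$ to $S_i$ are $(B+2C)$-close to $v_i$. So the projections of the endpoints of $\sigma$ to $S_i$ are more than $C$ apart, and $\sfd(\sigma(t_i),u_i)\le B+3C\le\rho$ for some $t_i$.

We have $\big|\sfd(u_{i-1},u_i)-|g_i|\big|\le\rho$. Applying what we proved to $g_1,\dots,g_i$ we get $|w_i|\ge|w_{i-1}|+\sfd(u_{i-1},u_i)-2\rho\ge|w_{i-1}|+3\rho$. Since $\big|t_i-|w_i|\big|\le\rho$, the times increase. The last estimate now follows from the triangle inequality.
\end{proof}

\begin{cor}\label{cor:concat}
Let $M(r):=3N(r+10\rho)$.
\begin{itemize}
\item[(i)] Let $H_1,\dots,H_k$ be sets of long elements such that, within each $H_i$, the norms differ by at most $r$. Then the map $(g_1,\dots,g_k)\mapsto[g_1,\dots,g_k]$ is at most $M(r)^k$-to-one on $H_1\times\dots\times H_k$.
\item[(ii)] For long $g_1,\dots,g_k$ there are a line $\ell$ and times $0=t_0<\dots<t_k$ such that $\sfd(\ell(t_i),w_ix)\le2\rho$, $\big|t_i-t_{i-1}-|g_i|\big|\le3\rho$, and $\sfd(\ell(t),\Gamma x)\le\max_i|g_i|+4\rho$ for all $t\in\R$.
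\end{itemize}
\end{cor}

\begin{proof}
(i) Fix $w_k$ and $\sigma$. Once $w_{i-1}$ is known, $t_i$ lies in a known interval of length $r+8\rho$, so $w_ix$ lies in a known set of diameter $r+10\rho$. This leaves at most $N(r+10\rho)$ choices for $w_i$ and three for the connecting element of $F$. Together they determine $g_i$.

(ii) Extend the sequence periodically to $(g_i)_{i\in\Z}$ and apply Proposition \ref{prop:concat} to $g_{-n},\dots,g_n$ for $n>k$. Translate the geodesic by the inverse of $[g_{-n},\dots,g_0]f(g_0,g_1)$, and shift time so that the marked time of index $0$ becomes $0$. These segments have the required properties on intervals that exhaust $\R$. A subsequence converges to the desired line.
\end{proof}

Let $\Gamma_L:=\{g:L-1<|g|\le L\}$. The next fact is known \cite{Yan19}, and follows quickly from the above.

\begin{cor}\label{cor:growth}
We have $h>0$. If $h<+\infty$, there is $C_0\ge1$ such that $N(t)\le C_0e^{ht}$ for all $t\ge0$.
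\end{cor}

\begin{proof}
For $L\ge6\rho+1$, Corollary \ref{cor:concat}(i) gives $(\#\Gamma_L/M(1))^k\le N(k(L+\rho))$. Letting $k\to+\infty$ we obtain $\#\Gamma_L\le M(1)e^{h(L+\rho)}$. If $h=0$ then $N$ grows at most linearly. This is impossible, because by independence the elements $a_1^ia_2^j$ are pairwise distinct. So $h>0$, and the bound follows by summing a geometric series.
\end{proof}

\section{The proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

By Lemma \ref{lem:strips}, Theorem \ref{thm:A} is a consequence of Theorem \ref{thm:B}.

\subsection{The lower bound}
We work on the compact invariant sets
\[
K_D:=\{[\gamma]\in\Y:\sfd(\gamma(t),\Gamma x)\le D\text{ for all }t\in\R\}.
\]
In the presence of torsion, two orbits that stay close in $\Y$ need not have lifts that stay close. However, the lift has to be changed only rarely, and each time in boundedly many ways. This gives the following lemma.

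\begin{lemma}\label{lem:torsion}
Let $W_D(t)$ be the set of $g\in\Gamma$ such that $E(\{g\},s,D)$ meets $K_D$ for some $s\in[0,t]$. Then $\lims_{t\to+\infty}\frac1t\log\#W_D(t)\le\htop(K_D,\bPhi_1)$.
\end{lemma}

\begin{proof}
Fix an integer $S\ge1$. Cover $K_D$ by the least number $c_n$ of subsets in which any two points stay $e^{-S}$-close at all integer times in $[0,nS)$. Then $\lims_n\frac1{nS}\log c_n\le\htop(K_D,\bPhi_1)$.

Fix one of these subsets and a line $\gamma$ whose class lies in it. Let $\gamma'$ be another such line, with $\sfd(\gamma'(0),x)\le D$. By the definition of $\bd$ there are $b_0,\dots,b_{n-1}\in\Gamma$ such that
\[
\sfd(b_i\gamma(s),\gamma'(s))\le1\qquad\text{for }s\in[iS,(i+1)S].
\]
The point $b_0\gamma(0)$ is $(D+1)$-close to $x$, and $b_i\gamma(iS)$ is $2$-close to $b_{i-1}\gamma(iS)$. So, as $\gamma'$ varies, at most $N(4D+4)^n$ sequences $(b_i)$ occur. If $\sfd(\gamma'(s),gx)\le D$ for some $s\in[0,nS]$, then $gx$ is within $S+D+1$ of one of the $n$ points $b_i\gamma(iS)$. Therefore
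\[
\#W_D(nS)\le c_n\cdot N(4D+4)^n\cdot nN(2S+2D+2).
\]
The growth rate of $\#W_D(t)$ is thus at most $\htop(K_D,\bPhi_1)+\frac1S\log N(4D+4)$. Let $S\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
Let $L\ge6\rho+1$ and $D:=L+4\rho$. By Corollary \ref{cor:concat}(ii), the set $W_D(k(L+3\rho))$ contains all the elements $[g_1,\dots,g_k]$ with $g_i\in\Gamma_L$. By Corollary \ref{cor:concat}(i) there are at least $(\#\Gamma_L/M(1))^k$ of them. The variational principle on $K_D$ and Lemma \ref{lem:torsion} give
\[
\htop(\X;\Gamma)\ge\htop(K_D,\bPhi_1)\ge\frac{\log\#\Gamma_L-\log M(1)}{L+3\rho}.
\]
The upper limit of the right hand side as $L\to+\infty$ is $h$, whether finite or not. It is positive by Corollary \ref{cor:growth}.
\end{proof}

\subsection{The upper bound}
We bound the entropy by the number of group elements needed to describe a fixed proportion of the orbit segments. The general form below is used again in Section \ref{sec:C}.

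\begin{prop}\label{prop:katok}
Let $\X$ be line-stable, let $L,R,\theta>0$, and let $\nu$ be an ergodic probability measure for $T:=\bPhi_L$. Suppose that, for $n$ in an infinite set $I$ of integers, $H_n\subseteq\Gamma$ is a finite set with $\nu(E(H_n,nL,R))\ge\theta$. Then
\[
h_\nu(T)\le\lims_{n\in I}\frac1n\log\#H_n+L\,\hstr(\X).
\]
\end{prop}

\begin{proof}
We may assume $\hstr:=\hstr(\X)<+\infty$. Fix a Borel partition $\mathcal P=\{P_1,\dots,P_q\}$ of $\Y$ and $\alpha\in(0,\frac14)$. Choose compact sets $Q_j\subseteq P_j$ whose union $Q$ has measure more than $1-\alpha$, and $\varepsilon>0$ such that the $Q_j$ are more than $2\varepsilon$ apart. By line-stability there is $D$ such that any two lines of any set $\Geod(g,t,R)$ are $D$-close on $[0,t]$.

For a line $\gamma$, an integer $k\ge1$ and $S\in[0,+\infty]$, let $V(\gamma,k,S)$ be the compact set of lines that are $D$-close to $\gamma$ at all times in $[-S,kL+S]$. Let
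\[
c(\gamma,k,S):=\Cov_{kL}(V(\gamma,k,S),\varepsilon).
\]
This function is $\Gamma$-invariant, and it is upper semicontinuous in $\gamma$ by the Arzel\`a--Ascoli theorem. As $S\to+\infty$ the sets $V(\gamma,k,S)$ decrease to $\Str(\gamma,D)$, so $c(\gamma,k,S)=c(\gamma,k,+\infty)$ for large $S$. Moreover $c(\gamma,k,+\infty)\le e^{kL(\hstr+\alpha)}$ for all large $k$, depending on $\gamma$. We can therefore fix first $k$ and then a finite $S$ such that
\[
G:=\{[\gamma]:c(\gamma,k,S)\le e^{kL(\hstr+\alpha)}\}
\]
has measure more than $1-\alpha$.

The \emph{name} of $y\in\Y$ is the list of the elements of $\mathcal P$ containing $y,Ty,\dots,T^{n-1}y$. Let $Z_n$ be the set of $y\in E(H_n,nL,R)$ such that each of $G$ and $Q$ contains at least $(1-2\alpha)n$ of these iterates, and the set of points with the same name as $y$ has measure at most $e^{-n(h_\nu(T,\mathcal P)-\alpha)}$. For large $n\in I$, the ergodic and Shannon--McMillan--Breiman theorems give $\nu(Z_n)\ge\theta/2$. So the points of $Z_n$ have at least $\frac\theta2e^{n(h_\nu(T,\mathcal P)-\alpha)}$ different names.

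We now bound the number of names from above. Fix $g\in H_n$ and a line $\gamma\in\Geod(g,nL,R)$ with $[\gamma]\in Z_n$, if there is one. Call an index $i$ admissible if $T^i[\gamma]\in G$ and $[iL-S,(i+k)L+S]\subseteq[0,nL]$. Going from left to right, start a block $\{i,\dots,i+k-1\}$ at each admissible index not yet covered. This produces at most $n/k$ disjoint blocks, which for large $n$ leave at most $3\alpha n$ indices of $[0,n)$ uncovered.

Let $\gamma'\in\Geod(g,nL,R)$ with $[\gamma']\in Z_n$. If a block starts at $i$ then $\Phi_{iL}\gamma'\in V(\Phi_{iL}\gamma,k,S)$. So $\Phi_{iL}\gamma'$ lies in one of at most $e^{kL(\hstr+\alpha)}$ given balls of radius $\varepsilon$. At each time of the block, the image of such a ball in $\Y$ meets at most one $Q_j$. The name of $[\gamma']$ is therefore determined by:
\begin{itemize}
\item one ball for each block;
\item the set of the at most $2\alpha n$ indices $i$ with $T^i[\gamma']\notin Q$;
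\item the elements of $\mathcal P$ visited at these indices and at the uncovered ones.
\end{itemize}
With $\eta(u):=-u\log u-(1-u)\log(1-u)$, the number of names is at most
\[
\#H_n\cdot e^{nL(\hstr+\alpha)}\cdot e^{n\eta(2\alpha)}\cdot q^{5\alpha n}.
\]
Compare the two bounds, let $n\to+\infty$ in $I$ and then $\alpha\to0$, and take the supremum over $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Let $L>0$ and let $\nu$ be ergodic for $\bPhi_L$. Choose $R$ with $\nu(\Y_R)\ge\frac34$. By \eqref{eq:return}, Proposition \ref{prop:katok} applies with $H_n=\{g:|g|\le nL+2R\}$ and $\theta=\frac12$. It gives
\begin{equation}\label{eq:upper}
h_\nu(\bPhi_L)\le L\,(h+\hstr(\X)).
\end{equation}
The case $L=1$ is the statement.
\end{proof}

\section{The proof of Theorem \ref{thm:C}}\label{sec:C}

In this section the assumptions of Theorem \ref{thm:C} are in force, so $\htop(\X;\Gamma)=h$ by Theorem \ref{thm:B}. The strategy is the following. We first show that a measure of maximal entropy uses a definite proportion of the $C_0e^{ht}$ available group elements at every time $t$. This forces purely exponential growth. Conversely, that growth allows us to build such a measure from the Poincar\'e series. Finally, if two ergodic measures of maximal entropy were not parallel, switching from one to the other at different times would produce too many group elements.

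\subsection{A uniform counting estimate}

\begin{prop}\label{prop:uniform}
For every $R>0$ there is $c_R>0$ such that the following holds. If $\mu$ is a measure of maximal entropy, $L>0$, and $A\subseteq\Gamma$ satisfies $\mu(E(A,L,R))\ge\frac12$, then $\#A\ge c_Re^{hL}$.
\end{prop}

\begin{proof}
Put $T:=\bPhi_L$, $E:=E(A,L,R)$ and $\beta:=\#A\cdot e^{-hL}$. We may assume $\beta<1$. We have $h_\mu(T)=hL$. By \eqref{eq:upper}, almost every $T$-ergodic component of $\mu$ has entropy $hL$. Choose such a component $\nu$ with $\nu(E)\ge\frac12$.

By the mean ergodic theorem, $\nu(E\cap T^{-n}E)\ge\frac18$ for infinitely many $n$. Let $Z_n$ be the set of $y\in E\cap T^{-n}E$ that visit $E$ at least $n/3$ times in $[0,n)$. By Birkhoff's theorem, $\nu(Z_n)\ge\frac1{16}$ for infinitely many $n$.

Let $y=[\gamma]\in Z_n$, let $0=i_1<\dots<i_k<n$ be its visit times, and put $i_{k+1}:=n$. For $j\le k+1$ there are $b_j\in\Gamma$ and $g_j\in A$ such that
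\[
\Phi_{i_jL}\gamma\in b_j\,\Geod(g_j,L,R).
\]
We choose the lift $\gamma$ so that $b_1=\mathrm{id}$. The elements $e_j:=(b_jg_j)^{-1}b_{j+1}$ satisfy $|e_j|\le(i_{j+1}-i_j-1)L+2R$. Moreover
\[
b_{k+1}=g_1e_1\cdots g_ke_k,\qquad \gamma\in\Geod(b_{k+1},nL,R).
\]
By Corollary \ref{cor:growth}, for given visit times the number of such products is at most
\[
(\#A)^k(C_0e^{2hR})^ke^{h(n-k)L}=\beta^k(C_0e^{2hR})^ke^{hnL}\le\beta^{n/3}(C_0e^{2hR})^ne^{hnL}.
\]
There are at most $2^n$ sets of visit times. We apply Proposition \ref{prop:katok} to the set $H_n$ of all these products and obtain
\[
hL=h_\nu(T)\le hL+\log(2C_0e^{2hR})+\tfrac13\log\beta .
\]
So we can take $c_R:=(2C_0e^{2hR})^{-3}$.
\end{proof}

The elements $e_j$ account for the excursions out of compact sets. Each costs only a bounded factor, whatever its length. This is why no information on the ends of $\Gamma\backslash\X$ is needed.

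\subsection{Existence}
We say that a measure $\mu$ on $\Y$ satisfies the \emph{Gibbs bound} if for every $R$ there is $C_R$ such that
\[
\mu(E(\{g\},t,R))\le C_Re^{-ht}\qquad\text{for all }g\in\Gamma,\ t\ge0 .
\]

\begin{lemma}\label{lem:gibbs}
A flow-invariant probability measure $\mu$ that satisfies the Gibbs bound has maximal entropy.
\end{lemma}

\begin{proof}
Fix $R$ with $\mu(\Y_R)>0$. Let $\mu_R$ be the normalized restriction of $\mu$ to $\Y_R$. Let $\tau$ and $T_R$ be the first return time and the first return map of $\bPhi_1$ to $\Y_R$. Since the projection to $\Y$ is countable-to-one, we can choose Borel lifts $\gamma_y$ of the points $y\in\Y_R$ with $\sfd(\gamma_y(0),x)\le R$. Choose $b(y)\in\Gamma$ measurably so that
\[
\Phi_{\tau(y)}\gamma_y=b(y)\gamma_{T_Ry}.
\]
Then $|b|\le\tau+2R$. Let $\mathcal Q$ be the countable partition of $\Y_R$ by the values of $(\tau,b)$. It has finite entropy, because $\tau$ is integrable and $b$ takes at most $C_0e^{h(\tau+2R)}$ values once $\tau$ is given.

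On an atom of $\mathcal Q^n:=\bigvee_{i<n}T_R^{-i}\mathcal Q$, the $n$-th return time has a constant value $t$ and the product $b(y)\cdots b(T_R^{n-1}y)$ has a constant value $g$. The atom is contained in $E(\{g\},t,R)$. The Gibbs bound gives
\[
H_{\mu_R}(\mathcal Q^n)\ge nh\int\tau\,d\mu_R-\log\frac{C_R}{\mu(\Y_R)} .
\]
Hence $h_{\mu_R}(T_R)\ge h$. Abramov's formula on the invariant set $\bigcup_n\bPhi_n\Y_R$ yields $h_\mu(\bPhi_1)\ge\mu(\Y_R)\,h_{\mu_R}(T_R)\ge\mu(\Y_R)\,h$. Let $R\to+\infty$.
\end{proof}

Let $P(s):=\sum_ge^{-s|g|}=s\int_0^\infty e^{-st}N(t)\,dt$. By Corollary \ref{cor:growth}, for $s>h$ we have
\begin{equation}\label{eq:poincare}
(s-h)P(s)\le C_0s,\qquad(s-h)^2\sum_g|g|e^{-s|g|}\le C_0s .
\end{equation}
The next construction is in the spirit of those of Patterson and Sullivan, but takes place directly in the space of paths.

\begin{prop}\label{prop:construction}
If $\lims_{s\downarrow h}(s-h)P(s)>0$, there is a flow-invariant probability measure on $\Y$ that satisfies the Gibbs bound.
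\end{prop}

\begin{proof}
For each $w\in\Gamma$ choose a geodesic $\sigma_w\colon[0,|w|]\to\X$ from $x$ to $wx$, and extend it by constants to an element of $\Lip(\X)$. On $\Gamma\backslash\Lip(\X)$ define
\[
m_s:=(s-h)^2\sum_{w\in\Gamma}e^{-s|w|}\int_0^{|w|}\delta_{[\Phi_u\sigma_w]}\,du .
\]
By \eqref{eq:poincare} the masses are bounded as $s\downarrow h$. Take a sequence $s\downarrow h$ along which $(s-h)P(s)$ has a positive limit and $m_s$ converges to a finite measure $m$, when tested on compactly supported continuous functions.

For fixed $t$, the parameters $u$ within distance $t$ of $0$ or $|w|$ contribute at most $2t(s-h)^2P(s)$ to $m_s$, and this tends to $0$. It follows that $m$ is flow-invariant and vanishes on the open sets $\{[\gamma]:\sfd(\gamma(-t),\gamma(t))<2t\}$. So $m$ is concentrated on $\Y$.

We show that $m\ne0$. Let $K$ be the compact set of classes $[\gamma]$ with $\sfd(\gamma(0),\Gamma x)\le2\rho$. If $a,b$ are long and $w=[a,b]$, Proposition \ref{prop:concat} gives an interval of length $\rho$ of parameters $u\in[0,|w|]$ with $\sfd(\sigma_w(u),ax)\le2\rho$. A given pair $(w,u)$ arises in this way from at most $3N(4\rho)$ pairs $(a,b)$. Since $|w|\le|a|+|b|+\rho$, for $s$ close to $h$ we get
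\[
m_s(K)\ge\frac{\rho e^{-s\rho}}{3N(4\rho)}(s-h)^2\big(P(s)-N(6\rho)\big)^2 .
\]
The right hand side has a positive limit, so $m(K)>0$.

Finally fix $g,t,R$, and let $U$ be the open set of classes of the $\gamma\in\Lip(\X)$ with $\sfd(\gamma(0),x)<R$ and $\sfd(\gamma(t),gx)<R$. Suppose that $0\le u\le|w|-t$ and $[\Phi_u\sigma_w]\in U$. Then there is $a\in\Gamma$ with $\sfd(\sigma_w(u),ax)<R$ and $\sfd(\sigma_w(u+t),agx)<R$. Writing $w=agb$, we have $\big|u-|a|\big|<R$ and $|w|\ge|a|+t+|b|-2R$. Summing over $a$ and $b$ gives
\[
m_s(U)\le2Re^{2sR}e^{-st}(s-h)^2P(s)^2+t(s-h)^2P(s).
\]
Since $U$ is open, $m(U)\le2Re^{2hR}(C_0h)^2e^{-ht}$. As $U$ contains $E(\{g\},t,R')$ for $R'<R$, the normalization of $m$ satisfies the Gibbs bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Let $\mu$ have maximal entropy and choose $R$ with $\mu(\Y_R)\ge\frac34$. By \eqref{eq:return} and Proposition \ref{prop:uniform}, $N(L+2R)\ge c_Re^{hL}$ for all $L>0$. With Corollary \ref{cor:growth} this gives (b). The integral formula for $P(s)$ shows that (b) implies (c). Proposition \ref{prop:construction} and Lemma \ref{lem:gibbs} show that (c) implies (a).
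\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:switch}
For every $R>0$ there is $D$ with the following property. Let $\mu,\mu'$ be ergodic measures of maximal entropy with $\mu(\Y_R),\mu'(\Y_R)\ge\frac78$. Then:
\begin{itemize}
\item[(i)] $\mu$ and $\mu'$ are $D$-parallel;
\item[(ii)] for every long $g\in\Gamma$, the set $E(\{g\},|g|,D)$ meets $\supp\mu$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a long element $g$ and an integer $J$ such that
\begin{equation}\label{eq:J}
(J-1)\,c_R^2\,M(4R)^{-3}>C_0e^{h(4R+|g|+2\rho)} .
\end{equation}
Fix $\varepsilon>0$ and a metric for weak convergence of probability measures on $\Y$. Let $G$ be the set of $y\in\supp\mu$ such that, for all integers $0\le i<j\le J$, the uniform probability measure on the orbit segment $\bPhi_{[iL,jL]}y$ is $\varepsilon$-close to $\mu$. Define $G'$ in the same way from $\mu'$. By Birkhoff's theorem $\mu(G),\mu'(G')\ge\frac34$ for all large $L$. We also require $L\ge|g|+2R$.

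\emph{Step 1: an element with two decompositions.} For $1\le j<J$ let $H_j$ be the set of $a\in\Gamma$ such that $E(\{a\},jL,R)$ meets $G$. Define $H_j'$ from $G'$. These elements are long, with norm within $2R$ of $jL$. The set $E(H_j,jL,R)$ contains $G\cap\Y_R\cap\bPhi_{-jL}\Y_R$, which has $\mu$-measure at least $\frac12$. By Proposition \ref{prop:uniform}, $\#H_j\ge c_Re^{hjL}$, and likewise $\#H_j'\ge c_Re^{hjL}$. By Corollary \ref{cor:concat}(i), each of the sets
\[
W_j:=\{[a,g,a']:a\in H_j,\ a'\in H'_{J-j}\},\qquad1\le j<J,
\]
has at least $c_R^2M(4R)^{-3}e^{hJL}$ elements. All these elements have norm at most $JL+4R+|g|+2\rho$. By \eqref{eq:J} and Corollary \ref{cor:growth}, the $W_j$ are not pairwise disjoint. So there are $i<j$ and
\[
w=[a,g,a']=[b,g,b'],\qquad a\in H_i,\ a'\in H'_{J-i},\ b\in H_j,\ b'\in H'_{J-j}.
\]

\emph{Step 2: two lines that travel together.} We write $y\approx z$ if $\sfd(y,z)$ is bounded by a constant that depends only on $\X,\Gamma,x,R$, and not on $g,J,L,\varepsilon,\mu,\mu'$. Let $\ell_1,\ell_2$ be the lines given by Corollary \ref{cor:concat}(ii) for the two decompositions, and put $t_*:=JL+|g|$. Both lines are $\approx x$ at time $0$ and $\approx wx$ at time $t_*$. By line-stability, $\ell_1\approx\ell_2$ on $[0,t_*]$. Moreover
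\[
\ell_1(iL)\approx ax,\qquad\ell_1(iL+|g|)\approx[a,g]x,\qquad\ell_2(jL)\approx bx .
\]
Choose $\gamma\in\Geod(b,jL,R)$ with $[\gamma]\in G$. Choose $\gamma'\in w(a')^{-1}\Geod(a',(J-i)L,R)$ with $[\gamma']\in G'$. Then $\gamma'(0)\approx[a,g]x$ and $\gamma'((J-i)L)\approx wx$. Line-stability gives
\begin{equation}\label{eq:travel}
\begin{aligned}
\gamma(t)&\approx\ell_2(t)\approx\ell_1(t)&&\text{for }0\le t\le jL,\\
\gamma'(t)&\approx\ell_1(iL+|g|+t)&&\text{for }0\le t\le(J-i)L .
\end{aligned}
\end{equation}

\emph{Step 3: proof of (ii).} Since $iL+|g|\le jL$, we have $\gamma(iL)\approx af(a,g)x$ and $\gamma(iL+|g|)\approx af(a,g)gx$. So the point $\bPhi_{iL}[\gamma]$ of $\supp\mu$ lies in $E(\{g\},|g|,D)$, with $D$ independent of $g$.

\emph{Step 4: proof of (i).} Now fix $g$ once and for all. After enlarging $D$, \eqref{eq:travel} shows that $\Phi_{iL}\gamma$ and $\gamma'$ are $D$-close on $[0,(j-i)L]$. Let $Z$ be the quotient by $\Gamma$ of the space of pairs of lines, and let $Z_0\subseteq Z$ be the closed set of pairs that are $D$-close at time $0$. The uniform probability measure on the orbit segment of length $(j-i)L$ starting at $[\Phi_{iL}\gamma,\gamma']$ is carried by $Z_0$, and its marginals are $\varepsilon$-close to $\mu$ and $\mu'$. Let $\varepsilon\to0$ and $L\to+\infty$. The first projection $Z_0\to\Y$ is proper, so these measures form a tight sequence. Any limit is a flow-invariant probability measure on $Z_0$ with marginals $\mu$ and $\mu'$. By invariance it is carried by pairs that are $D$-close at all times.
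\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
Ergodic measures of maximal entropy are parallel by Proposition \ref{prop:switch}(i). For the converse, note that $D$-parallel measures $\mu_1,\mu_2$ satisfy
\begin{equation}\label{eq:parallel}
\mu_1(E(\{g\},t,r))\le\mu_2(E(\{g\},t,r+D))\qquad\text{for all }g,t,r .
\end{equation}
So the Gibbs bound passes to parallel measures. By Lemma \ref{lem:gibbs} it suffices to prove that $\mu$ satisfies it.

By part (i) and Proposition \ref{prop:construction}, there is a measure $m$ of maximal entropy that satisfies the Gibbs bound. Almost all its ergodic components have maximal entropy. Choose $R$ such that $\mu(\Y_R)\ge\frac78$ and the components that give $\Y_R$ mass at least $\frac78$ have total weight at least $\frac12$. These components are $D$-parallel to $\mu$, with the same $D$. Integrating \eqref{eq:parallel} over them gives $\mu(E(\{g\},t,r))\le2m(E(\{g\},t,r+D))$, as required.
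\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(iii)]
By ergodic decomposition it is enough to show that two ergodic measures of maximal entropy $\mu,\mu'$ coincide. Let $\lambda$ be a measure on pairs of lines that makes them $D$-parallel. Replacing it by an ergodic component, we may assume that $\lambda$ is ergodic. It suffices to show that $\lambda$-almost every pair has the form $(\gamma,\Phi_s\gamma)$. Indeed $s$ is then an invariant function, hence constant, and $\mu'=(\bPhi_s)_*\mu=\mu$.

If every line is isolated we are done. Suppose that $\X$ is line-convex and that $a\ell=\Phi_\tau\ell$, where $a\in\Gamma$, $\tau>0$ and $\ell$ is isolated. The norms $|a^{2n}|$ differ from $2n\tau$ by a bounded amount. Apply Proposition \ref{prop:switch}(ii) to $g=a^{2n}$ and translate by $a^{-n}\Phi_{n\tau}$. By line-stability we obtain lines with class in $\supp\mu$ that stay within a fixed distance of $\ell$ on $[-n\tau,n\tau]$. Any limit of these lines is parallel to $\ell$. Hence $[\ell]\in\supp\mu$.

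On pairs of lines that are $D$-close at all times, consider the continuous, $\Gamma$-invariant function
\[
\omega(\gamma,\gamma'):=\min_{s\in\R}\sfd(\gamma(s),\gamma'(0)).
\]
By Lemma \ref{lem:strips}, $\sfd(\gamma(s+t),\gamma'(t))$ does not depend on $t$. So $\omega$ is flow-invariant, and it vanishes exactly on the pairs $(\gamma,\Phi_s\gamma)$. By ergodicity it is constant on $\supp\lambda$. The first projection is proper, so it maps $\supp\lambda$ onto $\supp\mu$. Thus $\supp\lambda$ contains a pair $[\ell,\ell']$. Since $\ell$ is isolated, the constant is $0$.
\end{proof}

\section{The proof of Corollary \ref{cor:D} and two examples}

Let $\X$ be a proper $\CAT(-1)$ space. Identify $\Geod(\X)$ with the set of triples $(\xi,\eta,t)$, where $\xi\ne\eta$ are boundary points and $t\in\R$. A \emph{Bowen--Margulis measure} is the quotient of the $\Gamma$-invariant measure
\begin{equation}\label{eq:BM}
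e^{2h(\xi,\eta)_x}\,d\nu_x(\xi)\,d\nu_x(\eta)\,dt .
\end{equation}
Here $(\cdot,\cdot)_x$ is the Gromov product and $(\nu_y)_{y\in\X}$ is a non-zero $\Gamma$-equivariant conformal density of dimension $h$, see \cite{Rob03}.

\begin{proof}[Proof of Corollary \ref{cor:D}]
The space is line-convex and Gromov-hyperbolic, and every line is isolated. Theorems \ref{thm:A} and \ref{thm:C}(iii) give the equality and the uniqueness.

Suppose that a Bowen--Margulis measure is finite. By conformality, the forward endpoints of the lines of $\Geod(g,t,R)$ form a set of $\nu_x$-measure at most $e^{-h(t-2R)}\nu_x(\partial\X)$. For these lines $(\xi,\eta)_x\le R$, and for given endpoints the time coordinate ranges in an interval of length at most $2R$. So the Gibbs bound holds, and the normalized measure has maximal entropy by Lemma \ref{lem:gibbs}.

Conversely, suppose that a measure of maximal entropy exists. Then condition (c) of Theorem \ref{thm:C} holds. Along a subsequence of the sequence used in Proposition \ref{prop:construction}, the measures $(s-h)\sum_ae^{-s|a|}\delta_{ax}$ converge on $\X\cup\partial\X$ to a non-zero measure $\nu_x$ on $\partial\X$. This is Patterson's construction of a conformal density of dimension $h$. The $\Gamma$-invariant lift of $m_s$ is the sum over $a,b\in\Gamma$ of the length measures along $[ax,bx]$, with weights
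\[
(s-h)^2e^{-s\,\sfd(ax,bx)}=e^{2s(ax,bx)_x}\cdot(s-h)e^{-s|a|}\cdot(s-h)e^{-s|b|}.
\]
Geodesics and Gromov products depend continuously on pairs of distinct points of $\X\cup\partial\X$. Hence these lifts converge to \eqref{eq:BM}, and the finite measure $m$ is a Bowen--Margulis measure.
\end{proof}

The first example shows that Theorem \ref{thm:B}(ii) is sharp.

\begin{ex}\label{ex:sharp}
Let $\X$ be the Cayley tree of the free group $F_k$, $k\ge2$, with every edge doubled. It is shown in \cite{Cav24} that $\hcrit(\X;F_k)=\log(2k-1)$ and $\htop(\X;F_k)=\log(4k-2)$. A line parallel to a given one is specified by a time shift and by one of two edges at each step. So $\hstr(\X)=\log2$ and $\htop=\hcrit+\hstr$.
\end{ex}

The second shows that the condition $\herg<+\infty$ of \cite{Cav24} is restrictive even for torsion-free groups of finite exponent acting on trees. Recall that $\herg$ is the supremum over $r>0$ of the growth rate in $t$ of the number of $r$-balls needed to cover a certain subset of the ball of radius $t$. This subset contains all the points of the ball that lie on axes of elements of $\Gamma$.

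\begin{ex}\label{ex:erg}
Take a ray with vertices $v_1,v_2,\dots$ and unit edges, and attach $2^{n^2}$ loops of length $n^2$ at $v_n$. Let $\X$ be the universal cover, $\Gamma$ the fundamental group and $x$ a lift of $v_1$. Then $\X$ is a proper tree. For $s\ge\log2$, the sum of $e^{-s\cdot\text{length}}$ over the oriented edges leaving $v_n$ is at most $2e^{-s}+2(2e^{-s})^{n^2}\le6e^{-s}$. So the Poincar\'e series converges for $s>\log6$, and $\hcrit\le\log6$. On the other hand, for $n\ge2$ the closed ball of radius $n$ about $x$ contains $2^{n^2}$ points at mutual distance $2$ that lie on axes. Hence $\herg=+\infty$. Corollary \ref{cor:D} still applies.
\end{ex}

\end{document}
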